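\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathsf}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sdown}{{\Downarrow}}

\begin{document}

\title{The limits that exist in the category of topological spaces and open maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which small diagrams of topological spaces and open maps have a limit, and we construct every limit that exists. In particular, two spaces have a product iff one of them is discrete. We prove that this criterion for products also holds for Hausdorff, compact Hausdorff, and metrizable spaces, and that two non-Boolean complete Heyting algebras never have a coproduct.
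\end{abstract}

\maketitle

\section{Introduction}

Every small diagram of topological spaces and continuous maps has a limit. This is no longer so in the category $\cat{TopOpen}$, whose morphisms are the \emph{open maps}, that is, the continuous maps that send open sets to open sets. Answering a question of Esakia, Bezhanishvili and Kornell \cite[Thm.~3.7]{BK24} proved that $\cat{TopOpen}$ and its full subcategories of $T_0$-spaces and of sober spaces lack binary products. Their counterexample is the square of the Sierpi\'nski space. They reach it through the largest open Alexandrov subspace of a space, so their argument does not apply to the real line, for which that subspace is empty. We decide the existence of a limit for every small diagram in $\cat{TopOpen}$.

Specifically, call a subspace of the topological limit of a diagram \emph{admissible} if all the projections are open on it. There is a largest admissible subspace $L$. Call a point of $L$ \emph{singular} if some admissible set contains it without being a neighborhood of it in $L$, and call it \emph{simple} if, in addition, any two such sets agree near the point. Our main result, Theorem~\ref{thm: main}, states that \emph{the diagram has a limit in $\cat{TopOpen}$ iff its singular points are simple and form a closed discrete subspace of $L$}. In that case, the limit is obtained from $L$ by replacing each singular point with a copy of the Rieger--Nishimura ladder with a top. No separation axiom is assumed.

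It follows that only the trivial products exist. A family of nonempty spaces has a product iff at most one of them is nondiscrete and all but finitely many are singletons. Similarly, an open map has a kernel pair iff it is a local homeomorphism. The ladder does occur, however: we exhibit a pullback of finite spaces that exists and is infinite.

We also determine all limits for $T_0$, sober, $T_1$, Hausdorff, and Tychonoff spaces, and all finite limits for preordered sets, posets, and well-founded posets. A separate argument determines the binary products of compact Hausdorff spaces, of metrizable spaces, and of four related classes.

The idea of building arbitrarily large posets over three incomparable points, and forcing them to embed into a limit, is taken from \cite{BK24}. Its algebraic antecedent is De Jongh's theorem that there is no free complete Heyting algebra on two generators \cite{deJ80}. We show that this idea applies within every fiber of every limit, and we work out what room it leaves. For other choices of morphisms, Selinger \cite{Sel94} showed that spaces and local homeomorphisms have all nonempty limits, while Abbadini, Bezhanishvili, and Carai \cite{ABC25} found missing colimits in several categories of frames and closure algebras.

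We close with an application to complete Heyting algebras. By \cite[Thm.~4.2]{BK24}, the three-element chain has no coproduct with itself. We extend this to any two non-Boolean algebras.

\section{Reduced posets and the Rieger--Nishimura ladder}

Following \cite{BK24}, we give each preordered set the topology whose open sets are its downsets. We write $\sdown t=\down t\setminus\{t\}$. We use three elementary properties of an open map $g\colon Z\to Q$:
\begin{enumerate}
\item[(O1)] $g$ sends a neighborhood base at $\zeta$ to a neighborhood base at $g(\zeta)$,
\item[(O2)] the restriction $g^{-1}[S]\to S$ is an open map for each $S\subseteq Q$,
\item[(O3)] $g^{-1}[\overline S]=\overline{g^{-1}[S]}$ for each $S\subseteq Q$.
\end{enumerate}

\begin{definition}
A well-founded poset is \emph{reduced} if the sets $\sdown t$, for nonminimal $t$, are pairwise distinct and none of them has a greatest element.
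\end{definition}

The next two lemmas are versions of \cite[Lem.~3.2 and Thm.~2.5]{BK24}. We include short proofs, which use an explicit poset in place of the hereditary antichains of that paper.

\begin{lemma}\label{lem: reduced}
Let $T$ be a reduced poset.
\begin{enumerate}
\item Each nonminimal element of $T$ is above at least two minimal elements.
\item If an open map $g$ from $T$ to a topological space is injective on the minimal elements, then it is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a nonminimal $t$, let $s$ be minimal among the nonminimal elements of $\down t$. Then $\sdown s$ is a nonempty set of minimal elements with no greatest element. This proves (1).

By Zorn's lemma, there is a maximal downset $E$ that contains the minimal elements and on which $g$ is injective. Suppose that $E\ne T$, and let $t$ be minimal in $T\setminus E$. Since $E\cup\{t\}$ is a downset, $g(t)=g(s)$ for some $s\in E$. By (O1), $g[\down t]=g[\down s]$, so $g[\sdown t\cup\{s\}]=g[\down s]$. Both arguments are subsets of $E$, and hence $\sdown t\cup\{s\}=\down s$. If $s\in\sdown t$, then $\sdown t$ has a greatest element. Otherwise, $\sdown s=\sdown t\neq\emptyset$ although $s\neq t$. Both cases are impossible, which proves (2).
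\end{proof}

\begin{lemma}\label{lem: large}
There are arbitrarily large reduced posets with exactly three minimal elements.
\end{lemma}

\begin{proof}
Reduced posets can be stacked. Let $T$ and $T'$ be reduced, and assume that $E=T\cap T'$ is the set of minimal elements of $T'$ and consists of maximal elements of $T$. Order $T\cup T'$ by the transitive closure of the two orders. For $t\in T$, the set $\sdown t$ is unchanged and misses $E$. For $t\in T'\setminus E$, the new set $\sdown t$ intersects $T'$ in the old one, which is cofinal in it and meets $E$. Thus, $T\cup T'$ is reduced and has the same minimal elements as $T$.

Let $\kappa$ be an infinite cardinal, and consider three posets.
\begin{enumerate}
\item $T_1$ is the poset with three minimal elements and four maximal elements $t$, whose sets $\sdown t$ are the four sets of two or more minimal elements.
\item $T_2$ has the minimal elements $e,r_0,r_1,r_2$, elements $r_j$ with $\sdown r_j=\{r_0,\dots,r_{j-2}\}$ for $3\le j<\omega$, and maximal elements $e_j$ with $\sdown e_j=\{e,r_0,\dots,r_j\}$ for $j<\omega$.
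\item $T_3=\kappa\times\omega$, where $(\beta,m)<(\alpha,n)$ iff $\beta<\alpha$ and $m>n$. Its minimal elements are the pairs $(0,n)$.
\end{enumerate}
The poset $T_1$ is clearly reduced. So is $T_2$, because $r_{j-3}\not<r_{j-2}$ and $e$ is incomparable with each $r_j$. So is $T_3$, because for $\alpha>0$ the set $\sdown(\alpha,n)=\alpha\times\{m:m>n\}$ determines $(\alpha,n)$, and with each $(\beta,m)$ it contains the incomparable element $(\beta,m+1)$. Stack $T_2$ on the four maximal elements of $T_1$, and then stack $T_3$ on the elements $e_j$. The result is reduced, has three minimal elements, and has cardinality $\kappa$.
\end{proof}

\begin{definition}
The \emph{ladder} is the poset $R=\omega\cup\{\infty\}$ in which $\infty$ is the top and a number $m$ is strictly below a number $n$ iff $m+2\le n$.
\end{definition}

Thus, $R$ is the order-dual of the Rieger--Nishimura ladder with a top adjoined. Its downsets form the free complete Heyting algebra on one generator (see \cite[Sec.~I.4.11]{Joh82} and \cite[Sec.~4]{BK24}). We need the following spatial form of this known fact.

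\begin{lemma}\label{lem: ladder}
For each open subset $Y_0$ of a space $Y$, there is a unique open map $\chi\colon Y\to R$ such that $\chi^{-1}(0)=Y_0$.
\end{lemma}

\begin{proof}
In $R$, we have $R\setminus\up n=\down(n+1)=\{0,\dots,n-1\}\cup\{n+1\}$. By (O3), the fibers $Y_n=\chi^{-1}(n)$ of any such map satisfy
\[
Y_{n+1}=Y\setminus(\overline{Y_n}\cup Y_0\cup\dots\cup Y_{n-1}).
\]
This proves uniqueness. For existence, define the sets $Y_n$ by this recursion. They are pairwise disjoint, so we may let $\chi$ be $n$ on $Y_n$ and $\infty$ elsewhere. Put $V_{-1}=\emptyset$ and $V_n=Y_0\cup\dots\cup Y_n$. If $V_{n-1}$ and $V_n$ are open, then $V_{n-1}$ misses $\overline{Y_n}$, so $V_{n-1}\cup Y_{n+1}=Y\setminus\overline{Y_n}$, and $V_{n+1}$ is open too. By induction, $\chi^{-1}[\down(n+1)]=Y\setminus\overline{Y_n}$ for all $n$. Hence, $\chi$ is continuous, and $\chi^{-1}[\up n]=\overline{Y_n}$. By the latter equation, each neighborhood of $y$ meets $Y_n$ whenever $n$ is below $\chi(y)$. Therefore, $\chi$ sends open sets to downsets.
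\end{proof}

\section{Limits in $\cat{TopOpen}$}\label{sec: limits}

Fix a small diagram $D$ in $\cat{TopOpen}$. Let $\Lambda\subseteq\prod_jD_j$ be its limit in the category of spaces and continuous maps, with projections $p_j\colon\Lambda\to D_j$.

\begin{definition}
A subspace $A\subseteq\Lambda$ is \emph{admissible} if each restriction $p_j\colon A\to D_j$ is an open map. The \emph{core} $L$ of $D$ is the union of all admissible sets.
\end{definition}

Unions of admissible sets are admissible, and so are relatively open subsets of admissible sets. In particular, each open subset of $L$ is admissible. From now on, closures and neighborhoods of subsets of $L$ are taken in $L$.

\begin{lemma}
Let $h\colon Z\to\Lambda$ be continuous. All the maps $p_jh$ are open iff $h[N]$ is admissible for each open $N\subseteq Z$.
\end{lemma}

\begin{proof}
This follows from the equation $p_j[h[N]\cap U]=p_jh[N\cap h^{-1}[U]]$ for open $U\subseteq\Lambda$.
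\end{proof}

Accordingly, by a \emph{cone} we mean a continuous map $h\colon Z\to L$ that sends open sets to admissible sets. It suffices to check this condition on a base. A \emph{morphism} from $h\colon Z\to L$ to $h'\colon Z'\to L$ is an open map $g\colon Z\to Z'$ with $h'g=h$. A limit of $D$ in $\cat{TopOpen}$ is then a terminal cone. We write $Z_z$ for the fiber $h^{-1}(z)$.

\begin{definition}
A \emph{witness} at $z\in L$ is an admissible set that contains $z$ and is not a neighborhood of $z$. The point $z$ is \emph{singular} if there is a witness at $z$. A singular point $z$ is \emph{simple} if for any witnesses $A$ and $B$ at $z$, there is a neighborhood $U$ of $z$ such that $A\cap U=B\cap U$. We write $F$ for the set of singular points.
\end{definition}

In the next two lemmas, $\pi\colon P\to L$ is a terminal cone. Each open subspace $O\subseteq P$ is a cone, and the inclusion is the only morphism $O\to P$.

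\begin{lemma}\label{lem: width}
No fiber $P_z$ contains three points each of which has a neighborhood that omits the other two. In particular, $P_z$ has at most two isolated points.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2,a_3\in P_z$ are such points, with open neighborhoods $O_1,O_2,O_3$. By Lemma~\ref{lem: large}, there is a reduced poset $T$ whose minimal elements are $m_1,m_2,m_3$ and whose cardinality exceeds that of $P$. Form the set $Z$ from the disjoint union $T\sqcup O_1\sqcup O_2\sqcup O_3$ by identifying $m_k$ with $a_k\in O_k$ for each $k$. Declare $N\subseteq Z$ to be open if
\begin{enumerate}
\item $N\cap O_k$ is open in $O_k$ for each $k$,
\item $N\cap T$ is a downset of $T$,
\item whenever $m_k<t\in N\cap T$, there is a neighborhood $U$ of $z$ with $O_k\cap\pi^{-1}[U]\subseteq N$.
\end{enumerate}
This is a topology, and each $O_k$ is an open subspace. The subspace $T$ carries its downset topology, because $E\cup\bigcup\{O_k:m_k\in E\}$ is open for each downset $E\subseteq T$.

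Let $h\colon Z\to L$ be $\pi$ on each $O_k$ and constantly $z$ on $T$. It is continuous. An open set $N$ that meets $T$ contains some $m_k$, so $h[N]=\bigcup_k\pi[N\cap O_k]$ for every open $N$. Thus, $h$ is a cone. The morphism $g\colon Z\to P$ is the inclusion on each $O_k$, and in particular, $g(m_k)=a_k$.

Let $t\in T$ be nonminimal. If $g(t)\in O_k$, then $g[\down t]\subseteq O_k$ by continuity, so $O_k$ contains two of $a_1,a_2,a_3$ by Lemma~\ref{lem: reduced}(1). This is impossible. Hence, $g[T]\cap O_k=\{a_k\}$ for each $k$, which gives $g^{-1}[g[T]]=T$. By (O2), the restriction $T\to g[T]$ is an open map. By Lemma~\ref{lem: reduced}(2), it is injective, contrary to the choice of $T$.
\end{proof}

\begin{lemma}\label{lem: sections}
Let $O\subseteq P$ be open, and let $K\subseteq L$ be such that $\pi[O]\cup K$ is admissible. There is a function $s\colon K\to P$ such that $W=O\cup s[K]$ is open and, for each $z\in K$, the point $s(z)$ lies in $P_z$ and has the neighborhood base
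\[
\{W\cap\pi^{-1}[U]:U\text{ is an open neighborhood of }z\}.
\]
\end{lemma}

\begin{proof}
Let $h\colon O\sqcup K\to L$ be $\pi$ on $O$ and the inclusion on $K$. The open subsets of $O$ and the sets $h^{-1}[U]$, for open $U\subseteq L$, form a base for a topology on $O\sqcup K$. Since $h[h^{-1}[U]]=(\pi[O]\cup K)\cap U$, the map $h$ is a cone. Its morphism to $P$ is the inclusion on $O$. Let $s$ be the restriction of this morphism to $K$, and apply (O1).
\end{proof}

If $(s,W)$ and $(s',W')$ both arise from Lemma~\ref{lem: sections}, then comparing neighborhood bases gives
\begin{equation}\label{eq: germs}\tag{$\ast$}
s(z)=s'(z)\ \Longrightarrow\ W\cap\pi^{-1}[U]=W'\cap\pi^{-1}[U]\text{ for some neighborhood $U$ of $z$}.
\end{equation}

\begin{proposition}\label{prop: necessary}
If $D$ has a limit, then each singular point is simple, and $F$ is closed and discrete.
\end{proposition}

\begin{proof}
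Let $\pi\colon P\to L$ be a terminal cone.

\emph{Step 1: each singular point is simple.} For an admissible set $A$, let $s_A$ and $W_A=s_A[A]$ be given by Lemma~\ref{lem: sections} with $O=\emptyset$ and $K=A$. The map $\pi$ is injective on the open set $W_A$, so $s_A(z)$ is isolated in $P_z$ for each $z\in A$. By \eqref{eq: germs}, $s_A(z)=s_B(z)$ implies that $A$ and $B$ agree on a neighborhood of $z$. In particular, $s_A(z)\ne s_L(z)$ if $A$ is a witness at $z$. If two witnesses $A$ and $B$ at $z$ agreed on no neighborhood of $z$, then $s_A(z)$, $s_B(z)$, and $s_L(z)$ would be three isolated points of $P_z$, contrary to Lemma~\ref{lem: width}.

\emph{Step 2: if $w\in F$, then $P_w$ has a nonisolated point.} By Step 1, $\pi$ is surjective, and $P_w$ has at least two points. Apply Lemma~\ref{lem: sections} with $O=P$ and $K=\{w\}$. Each neighborhood of the resulting point $s(w)$ contains all of $P_w$.

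\emph{Step 3: each $z\in L$ has an open neighborhood $U$ with $U\cap F\subseteq\overline{\{z\}}$.} Let $K=\overline{\{z\}}$ and $G=L\setminus K$. With $A$ ranging over the admissible sets, put
\[
O_1=W_L\cap\pi^{-1}[G],\qquad O_2=\bigcup_AW_A\cap\pi^{-1}[G],\qquad O_3=\pi^{-1}[G].
\]
For each $w\in F\cap G$, these open sets have pairwise distinct intersections with $P_w$. Indeed, the first intersection is a single isolated point of $P_w$, the second consists of two or more isolated points, and the third contains a nonisolated point. Since $\pi[O_k]\cup K=L$, Lemma~\ref{lem: sections} yields functions $s_k\colon K\to P$. The open set $O_k\cup s_k[K]$ meets $P_z$ only in $s_k(z)$, so this point is isolated in $P_z$. If every neighborhood of $z$ met $F\cap G$, then the three points $s_k(z)$ would be distinct by \eqref{eq: germs}, contrary to Lemma~\ref{lem: width}.

\emph{Step 4: no $w\in F$ has the same neighborhoods as a point $z\ne w$.} Suppose otherwise, and let $A$ be a witness at $w$. Let $x_\alpha=w$ for even ordinals $\alpha$, and let $x_\alpha=z$ for odd ones. We recursively define points $t_\alpha\in P$ and open sets
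\[
O_\alpha=W_L\cup W_A\cup\{t_\beta:\beta<\alpha\}.
\]
Given $O_\alpha$, apply Lemma~\ref{lem: sections} with $O=O_\alpha$ and $K=\{x_\alpha\}$, and let $t_\alpha=s(x_\alpha)$. Then $O_{\alpha+1}$ is open. At limit stages, $O_\alpha$ is a union of open sets.

Each neighborhood of $t_\alpha$ contains $O_\alpha\cap(P_w\cup P_z)$. Hence, it contains $s_L(w)$, $s_A(w)$, and every $t_\beta$ with $\beta<\alpha$. Since $s_L(w)\neq s_A(w)$ and $\pi$ is injective on each of $W_L$ and $W_A$, we have $t_\alpha\notin W_L\cup W_A$.

As $P$ is a set, there is a least $\alpha$ such that $t_\alpha\in O_\alpha$. Then $t_\alpha=t_\beta$ for some $\beta<\alpha$. It follows that $x_\alpha=x_\beta$, so $\beta+1<\alpha$. Now $O_{\beta+1}$ is a neighborhood of $t_\alpha$, so it contains $t_{\beta+1}$. This contradicts the minimality of $\alpha$.

\emph{Step 5: $F$ is closed and discrete.} It suffices to show that $z\notin\overline{F\setminus\{z\}}$ for all $z\in L$. Suppose that $z\in\overline{F\setminus\{z\}}$. By Step 3, there is $w\in F\cap\overline{\{z\}}$ with $w\ne z$. By Step 3 again, $w$ has an open neighborhood $U$ with $U\cap F\subseteq\overline{\{w\}}$. Since $w\in\overline{\{z\}}$, we have $z\in U$, and hence $z\in\overline{U\cap F}\subseteq\overline{\{w\}}$. Thus, $z$ and $w$ have the same neighborhoods, contrary to Step 4.
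\end{proof}

We turn to the converse. Assume that each singular point is simple and that $F$ is closed and discrete. For each admissible set $A$, the set $A\setminus F$ is then open, because it is admissible and has no singular points. For $z\in F$, choose a witness $A_{z,0}$ at $z$, and put $A_{z,r}=L$ for $r\in R\setminus\{0\}$. Let
\[
\widehat L=(L\setminus F)\sqcup(F\times R),
\]
and let $\pi\colon\widehat L\to L$ be the evident projection. Declare $O\subseteq\widehat L$ to be open if
\begin{enumerate}
\item[(a)] $O\cap(L\setminus F)$ is open in $L$,
\item[(b)] $\{r:(z,r)\in O\}$ is a downset of $R$ for each $z\in F$,
\item[(c)] for each $(z,r)\in O$, there is an open neighborhood $U$ of $z$ such that $(A_{z,r}\cap U)\setminus F\subseteq O$.
\end{enumerate}
This defines a topology. In (c), we may and do take $U\cap F=\{z\}$.

\begin{proposition}\label{prop: sufficient}
Under these assumptions, $\pi\colon\widehat L\to L$ is a terminal cone.
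\end{proposition}

\begin{proof}
The map $\pi$ is continuous. If $O$ is open, then $\pi[O]$ is the union of the set in (a) and the sets $A_{z,r}\cap U$ in (c), so it is admissible. Thus, $\pi$ is a cone. The fiber over $z\in F$ is homeomorphic to $R$, because $(L\setminus F)\cup(\{z\}\times E)$ is open for each downset $E\subseteq R$.

Let $h\colon Z\to L$ be a cone. Call $\zeta\in Z$ \emph{thin} if it has an open neighborhood $N$ such that $h[N]$ is not a neighborhood of $h(\zeta)$. The thin points of a fiber form an open subset of that fiber. By (O1), morphisms of cones preserve and reflect thinness. In $\widehat L$, the point $(z,0)$ is thin because $(A_{z,0}\setminus F)\cup\{(z,0)\}$ is open, and no other point over $z$ is thin by (c).

For $z\in F$, let $\chi_z\colon Z_z\to R$ be the unique open map that sends exactly the thin points to $0$, as in Lemma~\ref{lem: ladder}. By (O2) and the preceding paragraph, the only possible morphism $g\colon Z\to\widehat L$ is
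\[
g(\zeta)=\begin{cases}h(\zeta)&\text{if }h(\zeta)\notin F,\\(z,\chi_z(\zeta))&\text{if }h(\zeta)=z\in F.\end{cases}
\]
It remains to show that $g$ is an open map.

The function $g$ is continuous on the open set $h^{-1}[L\setminus F]$. Let $g(\zeta)=(z,r)$, let $O$ be an open neighborhood of $(z,r)$, and let $U$ be as in (c). We claim that $\zeta$ has an open neighborhood $N$ with $h[N]\subseteq A_{z,r}\cap U$. If $r\ne0$, take $N=h^{-1}[U]$. If $r=0$, then the image of some open neighborhood of $\zeta$ is a witness at $z$. This witness agrees with $A_{z,0}$ near $z$ because $z$ is simple, so a smaller neighborhood has the claimed property. Since $\chi_z$ is continuous, we may shrink $N$ further so that $g[N\cap Z_z]\subseteq O$. Then $g[N]\subseteq O$. Hence, $g$ is continuous.

Finally, let $N\subseteq Z$ be open. The set $g[N]$ satisfies (a) because $h[N]\setminus F$ is open, and it satisfies (b) because each $\chi_z$ is open. Let $(z,r)\in g[N]$. If $h[N]$ is a neighborhood of $z$, then (c) holds at $(z,r)$. Otherwise, every point of $N\cap Z_z$ is thin, so $r=0$, and $h[N]$ is a witness at $z$. It agrees with $A_{z,0}$ near $z$, so (c) holds again. Therefore, $g[N]$ is open.
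\end{proof}

Propositions~\ref{prop: necessary} and~\ref{prop: sufficient} together give our main result.

\begin{theorem}\label{thm: main}
A small diagram in $\cat{TopOpen}$ has a limit iff its singular points are simple and form a closed discrete subspace of its core $L$. In that case, the limit is $\widehat L$. In particular, the limit is $L$ if there are no singular points.
\end{theorem}

\section{Products and pullbacks}

A family with an empty member has the empty space as its product. The next theorem covers all other families.

\begin{theorem}\label{thm: products}
A family of nonempty spaces has a product in $\cat{TopOpen}$ iff at most one of them is nondiscrete and all but finitely many are singletons. In that case, the product is the topological product. In particular, two spaces have a product iff one of them is discrete.
\end{theorem}

\begin{proof}
The core $L$ is the whole topological product. The empty family has the one-point product, so assume that the family is not empty. If the condition holds, then $L=E\times Y$, where $E$ is discrete and $Y$ is one of the factors. For each admissible $A$ and each $e\in E$, the set $A\cap(\{e\}\times Y)$ has an open image in $Y$. Hence, $A$ is open, and there are no singular points.

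Suppose that the condition fails and that the product exists. We can split the family into two subfamilies whose topological products $X$ and $Y$ are both nondiscrete. Indeed, we either separate two nondiscrete factors or place infinitely many nonsingletons on each side. A subset of $L=X\times Y$ is admissible whenever the projections to $X$ and $Y$ are open on it. Below, $U\subseteq X$ and $V\subseteq Y$ range over nonempty open sets.

Let $x\in X$ and $y\in Y$ be nonisolated. The set $L\setminus\{(x,y)\}$ is admissible, because its intersection with $U\times V$ projects onto $U$ and onto $V$. It is a witness at any point $(x',y')\ne(x,y)$ of the closure of $\{(x,y)\}$. Such a point is closed by Theorem~\ref{thm: main}, and its coordinates are again nonisolated. Replacing $(x,y)$ if necessary, we may therefore assume that $\{x\}$ and $\{y\}$ are closed. Let
\[
A=((X\setminus\{x\})\times Y)\cup\{(x,y)\},\qquad B=(X\times(Y\setminus\{y\}))\cup\{(x,y)\}.
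\]
The set $A\cap(U\times V)$ projects onto $V$ and onto either $U$ or $U\setminus\{x\}$. Thus, $A$ is admissible, and so is $B$ by symmetry. Each neighborhood of $(x,y)$ contains a point $(x',y)\in A\setminus B$ and a point $(x,y')\in B\setminus A$. Hence, $(x,y)$ is singular and not simple, contrary to Theorem~\ref{thm: main}.
\end{proof}

For open maps $f\colon X\to B$ and $f'\colon Y\to B$, the core of the pullback diagram is the whole topological pullback $X\times_BY$. Indeed, its intersection with $U\times V$ projects onto $U\cap f^{-1}[f'[V]]$ in $X$, and similarly in $Y$.

\begin{theorem}\label{thm: kernel}
For an open map $f\colon X\to B$, the following are equivalent:
\begin{enumerate}
\item $f$ is a local homeomorphism,
\item $f$ has a pullback in $\cat{TopOpen}$ along every open map $Y\to B$,
\item $f$ has a pullback in $\cat{TopOpen}$ along itself.
\end{enumerate}
\end{theorem}

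\begin{proof}
If (1) holds, then $X\times_BY\to Y$ is a local homeomorphism, so each admissible set is open. Thus, (1) implies (2), which trivially implies (3).

Assume (3), and let $L=X\times_BX$. The diagonal $\Delta$ is admissible, and it is a neighborhood of $(x,x)$ iff $f$ is injective near $x$. Suppose that $f$ is not injective near some $x$. Then $\Delta$ is a witness at $z=(x,x)$. Since $F$ is discrete, $x$ has an open neighborhood $V$ such that $f$ is injective near each point of $V\setminus\{x\}$. Let $K=(L\cap(V\times V))\setminus\Delta$, so that $z\in\overline K$, and let $\tau\colon L\to L$ exchange the coordinates.

Call a relatively open set $N\subseteq K$ \emph{asymmetric} if $N\cap\tau[N]=\emptyset$. Each point of $K$ has a coordinate in an open set $V'$ on which $f$ is injective, and both $K\cap(V'\times X)$ and $K\cap(X\times V')$ are asymmetric. Thus, the asymmetric sets form a base for $K$. By Zorn's lemma, there is a maximal asymmetric set $N$. The set $N\cup\tau[N]$ is dense in $K$, since an asymmetric set disjoint from it could be added to $N$. As $\tau(z)=z$, the point $z$ lies in the closures of both $N$ and $\tau[N]$.

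Write $N=K\cap U$ with $U$ open in $L$. The admissible set $\Delta\cup U$ contains $N$ and misses $\tau[N]$. It is therefore a witness at $z$ that agrees with $\Delta$ on no neighborhood of $z$, contrary to Theorem~\ref{thm: main}. Hence, $f$ is locally injective, and (1) follows.
\end{proof}

The limits in Theorems~\ref{thm: products} and~\ref{thm: kernel} are all topological limits. This is not true of every pullback.

\begin{example}
Let $B$ be the lattice with bottom $0$, top $1$, and three further pairwise incomparable elements $a,b,c$. Let $X$ and $Y$ be the posets on $\{u,v,a,b,c,1\}$ with top $1$ whose only other strict inequalities are
\[
u<a,\ v<b,\ v<c\quad\text{in }X,\qquad\qquad v<a,\ u<b,\ v<c\quad\text{in }Y.
\]
Sending $u$ and $v$ to $0$ and fixing the other elements defines open maps $X\to B\leftarrow Y$. The core $L$ has eight points. Below its top $(1,1)$, it consists of the point $(u,u)$ and the three chains
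\[
(u,v)<(a,a),\qquad(v,u)<(b,b),\qquad(v,v)<(c,c).
\]
A set $A$ is admissible iff $p_j[A\cap\down z]=\down p_j(z)$ for all $z\in A$ and all $j$. Hence, an admissible set that contains the top of one of the three chains contains that chain, and one that contains $(1,1)$ contains all three chains. Moreover, $L\setminus\{(u,u)\}$ is admissible. Thus, $(1,1)$ is the only singular point, and it has exactly one witness. By Theorem~\ref{thm: main}, the pullback exists in $\cat{TopOpen}$. It consists of seven points and a copy of $R$, so it is infinite.
\end{example}

\section{Limits in subcategories of $\cat{TopOpen}$}

All subcategories in this section are full. Such a subcategory may have limits that $\cat{TopOpen}$ lacks; for example, hyperstonean spaces have all products (see \cite[Sec.~1]{BK24}). To exclude this for the usual separation axioms, we use a version of Isbell's theorem that every space is an open image of a Hausdorff space \cite{Isb69}.

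\begin{lemma}\label{lem: cover}
For each space $Z$, there are a zero-dimensional Hausdorff space $Z'$ and a surjective open map $q\colon Z'\to Z$.
\end{lemma}

\begin{proof}
Let $Z'$ be the set of nonempty finite sequences in $Z\times\omega$, and let $q(s)$ be the first coordinate of the last term of $s$. Declare $N\subseteq Z'$ to be open if for each $s\in N$, there are a neighborhood $U$ of $q(s)$ and $n<\omega$ such that $s^\frown(x,m)\in N$ for all $x\in U$ and $m\ge n$. Then $q$ is a surjective open map, and points of $Z'$ are closed.

Given an open set $N$ and $s\in N$, let $C$ consist of those extensions $t$ of $s$ such that all the sequences between $s$ and $t$, inclusive, lie in $N$. Then $C$ is open, and $s\in C\subseteq N$. If $t\notin C$, then no one-term extension of $t$ lies in $C$, except possibly $s$. Hence, $C$ is also closed.
\end{proof}

We also use the fact that a space is $T_0$, or sober, whenever some open subspace and its complement both are. For sobriety, note that an irreducible closed set either lies in the complement or is the closure of its intersection with the open subspace. Recall also that a poset is sober iff it is well-founded (see \cite[Sec.~3]{BK24}).

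\begin{theorem}\label{thm: subcategories}
In each of the following cases, limits are taken in the indicated subcategory of $\cat{TopOpen}$.
\begin{enumerate}
\item A small diagram of $T_0$-spaces, or of sober spaces, has a limit iff it satisfies the condition of Theorem~\ref{thm: main}.
\item A small diagram of $T_1$-spaces, of Hausdorff spaces, or of Tychonoff spaces has a limit iff it has no singular points.
\item A finite diagram of preordered sets, of posets, or of well-founded posets has a limit iff it satisfies the condition of Theorem~\ref{thm: main}.
\end{enumerate}
The limit is always $\widehat L$. Consequently, Theorems~\ref{thm: products} and~\ref{thm: kernel} hold in all these subcategories, with families assumed to be finite in case \textup{(3)}.
\end{theorem}

\begin{proof}
The subcategories in (1) and (2) contain all zero-dimensional Hausdorff spaces. We show that a limit $P$ in such a subcategory is a limit in $\cat{TopOpen}$. Let $h\colon Z\to L$ be any cone, and let $q\colon Z'\to Z$ be as in Lemma~\ref{lem: cover}. The cone $hq$ has a unique morphism $g'\colon Z'\to P$. The topological pullback $Z'\times_ZZ'$ is zero-dimensional and Hausdorff, and its projections $e_1,e_2$ are open. By uniqueness, $g'e_1=g'e_2$. Hence, $g'=gq$ for a function $g\colon Z\to P$. It is continuous because $q$ is a quotient map, and it is open because $g[N]=g'[q^{-1}[N]]$. Since $q$ is surjective, $g$ is a morphism of cones and is the only one.

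Thus, in (1) and (2), a limit exists iff the condition of Theorem~\ref{thm: main} holds and $\widehat L$ belongs to the subcategory. The classes in (2) are closed under products and subspaces, so they contain $L$, but they do not contain $R$. This proves (2).

The space $\widehat L$ consists of the open subspace $L\setminus F$ and a disjoint sum of copies of the sober space $R$. To prove (1), it therefore suffices to show that $L$ is $T_0$, respectively sober. The first case is clear. In the second, $\Lambda$ is sober, being a topological limit of sober spaces. Let $C$ be an irreducible closed subset of $L$, and let $x$ be the generic point of its closure in $\Lambda$. Each open set $U\subseteq\Lambda$ that contains $x$ contains some $c\in C$. The open set $p_j[U\cap L]$ contains $p_j(c)\in\overline{\{p_j(x)\}}$, so it contains $p_j(x)$. Hence, $L\cup\{x\}$ is admissible, and $x\in L$ is a generic point of $C$. This proves (1).

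In (3), the core $L$ belongs to the subcategory because the diagram is finite. If $P$ belongs to it too, then so do its open subspaces and the spaces constructed in the proofs of Lemmas~\ref{lem: width} and~\ref{lem: sections}. Indeed, every point of these spaces has a least neighborhood, and each of them consists of an open subspace and its complement that both belong to the subcategory. The same is true of $\widehat L$. Therefore, the proofs of Propositions~\ref{prop: necessary} and~\ref{prop: sufficient} take place within the subcategory, which proves (3).
\end{proof}

Compact spaces and metrizable spaces are not covered by this argument. For them, we construct a suitable cone from a separately continuous function.

\begin{theorem}
In each of the following subcategories of $\cat{TopOpen}$, two spaces have a product iff one of them is discrete: compact Hausdorff spaces, locally compact Hausdorff spaces, Stone spaces, metrizable spaces, Polish spaces, and compact metrizable spaces.
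\end{theorem}

\begin{proof}
Each of these classes is closed under finite topological products and closed subspaces. Hence, the condition is sufficient by Theorem~\ref{thm: products}. Let $I=\{0,1\}$, with the discrete topology, in the case of Stone spaces, and let $I=[0,1]$ otherwise. The class contains $I$ and the convergent sequence $\omega+1$.

Let $X$ and $Y$ be nondiscrete. Then $X$ has an infinite compact subset, namely a compact neighborhood of a nonisolated point or a convergent sequence with its limit. In this subset, choose points $x_k$, for $k<\omega$, that have pairwise disjoint open neighborhoods $U_k$ in $X$. This can be done recursively: any two points have neighborhoods with disjoint closures, and one of these closures omits infinitely many of the remaining points. Let $u_k\colon X\to I$ be continuous, equal to $1$ at $x_k$, and equal to $0$ outside $U_k$. Choose $y_k$, $V_k$, and $v_k$ for $Y$ in the same way, and define
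\[
\varphi\colon X\times Y\to I,\qquad\varphi(x,y)=\sup_ku_k(x)v_k(y).
\]
This function is lower semicontinuous. It is continuous in each variable separately, because fixing one variable leaves at most one nonzero term. By compactness, the sequence $(x_k,y_k)$ has a cluster point $z$. Each $U_k\times V_k$ contains only one term of the sequence, so it omits $z$. Thus, $\varphi(z)=0$, whereas $\varphi(x_k,y_k)=1$ for all $k$.

Consider the closed subspace
\[
Z=\{(w,r,n)\in(X\times Y)\times I\times(\omega+1):\text{if $n$ is an odd integer, then }\varphi(w)\le r\},
\]
and let $h\colon Z\to X\times Y$ be the projection. For each $(x,y,r,n)\in Z$, there are values $r'$ arbitrarily close to $r$ such that $(x',y,r',n)\in Z$ for all $x'$ near $x$. Indeed, $r'=r$ works if $n$ is not odd, if $r=1$, or if $I=\{0,1\}$, and any $r'>r$ works otherwise. Hence, the projection $Z\to X$ is open, and by symmetry, so is $Z\to Y$.

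Suppose that $X$ and $Y$ have a product $P$ in the subcategory, and let $\pi\colon P\to X\times Y$ be the induced continuous map. There are open maps $\sigma\colon X\times Y\to P$ and $g\colon Z\to P$ such that $\pi\sigma=\mathrm{id}$ and $\pi g=h$. For each even integer $n$, uniqueness gives $g=\sigma h$ on the clopen subspace $X\times Y\times I\times\{n\}$. Since $P$ is Hausdorff, $g(z,0,\omega)=\sigma(z)$.

The open set $N=g^{-1}[\sigma[X\times Y]]$ therefore contains $(z,0,m)$ for some odd $m$, and $g=\sigma h$ on $N$. Let $N'$ be the open set of all $(w,r,m)\in N$ with $r<1$. Then $h[N']=\sigma^{-1}[g[N']]$ is an open neighborhood of $z$ on which $\varphi<1$. This is impossible because $z$ is a cluster point of the sequence $(x_k,y_k)$.
\end{proof}

\section{Coproducts in $\cat{CHA}$}

Let $\cat{CHA}$ be the category of complete Heyting algebras and maps that preserve implication, all joins, and all meets. Let $\mathbf 3$ be the three-element chain. We use two known results. First, $\mathbf 3$ has no coproduct with itself in $\cat{CHA}$ \cite[Thm.~4.2]{BK24}. Second, the morphisms of $\cat{CHA}$ are dual to the open maps of locales, and both open maps and open surjections of locales are stable under pullback \cite[Ch.~V]{JT84}. Thus, any two morphisms $A\leftarrow E\to H$ of $\cat{CHA}$, the first of which is injective, can be completed to a commutative square by morphisms $A\to H'\leftarrow H$, the second of which is injective. This use of open maps for amalgamation goes back to Pitts \cite{Pit83}.

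\begin{theorem}\label{thm: CHA}
If neither of the complete Heyting algebras $A$ and $B$ is Boolean, then they have no coproduct in $\cat{CHA}$.
\end{theorem}

\begin{proof}
Choose $x\in A$ such that $a=x\vee\neg x\ne1$. Then $\neg a=0$, so $\{0,a,1\}$ is a complete subalgebra of $A$ isomorphic to $\mathbf 3$. Embed $\mathbf 3$ into $B$ in the same way. Suppose that $C$ is a coproduct of $A$ and $B$, and let $C_0$ be the complete Heyting subalgebra generated by the images of these two copies of $\mathbf 3$.

Let $\varphi,\psi\colon\mathbf 3\to H$ be morphisms. Completing two squares in succession, we obtain an injective morphism $\iota\colon H\to H'$ and morphisms $A\to H'$ and $B\to H'$ that extend $\iota\varphi$ and $\iota\psi$. The induced morphism $C\to H'$ sends the generators of $C_0$, and hence all of $C_0$, into $\iota[H]$. This gives a morphism $C_0\to H$ whose composites with the two maps $\mathbf 3\to C_0$ are $\varphi$ and $\psi$. It is unique because its values on the generators are prescribed. Thus, $C_0$ is a coproduct of $\mathbf 3$ with itself, a contradiction.
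\end{proof}

\begin{corollary}
The open set lattices $\mathcal O(X)$ and $\mathcal O(Y)$ of two spaces have a coproduct in $\cat{CHA}$ iff one of them is Boolean.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm: CHA}. If $\mathcal O(X)$ is Boolean, then it is closed under complements and arbitrary unions, so it is isomorphic to a powerset $\wp(J)$. We show that $\mathcal O(Y)^J$ is a coproduct. A morphism $\wp(J)\to H$ amounts to a family of pairwise disjoint elements $e_j\in H$ with join $1$, and then $H\cong\prod_j\down e_j$. Given also a morphism $\psi\colon\mathcal O(Y)\to H$, the only possible mediating map is $(U_j)_j\mapsto\bigvee_j(e_j\wedge\psi(U_j))$. It is a morphism because it is the product of the morphisms $e_j\wedge\psi(-)\colon\mathcal O(Y)\to\down e_j$.
\end{proof}

\begin{remark}
These results leave open when a nonatomic complete Boolean algebra has a coproduct with another complete Heyting algebra.
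\end{remark}

\end{document}
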